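# Uniqueness and global stability of the steady state of the Boltzmann equation for viscoelastic hard-spheres driven by a thermal bath of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spatially homogeneous Boltzmann equation for viscoelastic hard-spheres in a thermal bath has exactly one steady state with given mass and momentum, whatever the strength of the bath. This state is radially symmetric and attracts all solutions exponentially fast. Uniqueness was previously known for this model only when the bath is weak, so that the gas is nearly elastic. The proof uses neither entropy nor closeness to a Maxwellian. We show that every solution becomes isotropic at an explicit rate, and that isotropic solutions contract in the Kantorovich distance between their energy distributions.

## 1. Introduction

### 1.1. General setting

We consider a homogeneous gas of inelastic hard-spheres heated by a white noise of strength $\mu>0$. Its velocity distribution solves
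$$\partial_tf=\mathcal Q_e(f,f)+\mu\Delta f,\qquad v\in\mathbb R^3,\tag{1.1}$$
and its steady states solve
$$\mathcal Q_e(F,F)+\mu\Delta F=0.\tag{1.2}$$
All distributions have unit mass and zero momentum. The general case reduces to this one by a translation and a change of $\mu$.

A collision with impact direction $n\in\mathbb S^2$ and impact velocity $r=(v-v_\star)\cdot n>0$ produces the velocities $v'=v-j(r)n$ and $v_\star'=v_\star+j(r)n$. Here $j$ is determined by the restitution coefficient $e(r)$:
$$\beta=\frac{1+e}2,\qquad b=\frac{1-e}2,\qquad j(r)=r\beta(r),\qquad \omega=b\beta=\frac{1-e^2}4 .$$
The collision operator is defined by
$$\int\mathcal Q_e(f,f)\varphi\,dv=\frac12\iint f(v)f(v_\star)K[\varphi]\,dv\,dv_\star,$$
$$K[\varphi](v,v_\star)=\frac1\pi\int_{\{r>0\}}r\,\big(\varphi(v')+\varphi(v_\star')-\varphi(v)-\varphi(v_\star)\big)\,dn .$$
For *viscoelastic hard-spheres* (see [8] and [2, Remark 2.2]), the coefficient is given by
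$$e(r)+\mathfrak a\,r^{1/5}e(r)^{3/5}=1,\qquad \mathfrak a>0.\tag{1.3}$$
It decreases from $1$ to $0$. We shall use the following result on the Cauchy problem.

**Theorem 1.1** ([2, Theorem B.1], following [9]). *Assume (1.3), and let $f_0\in L^1_3\cap L^2$ be a probability density with zero momentum. Then (1.1) has a unique nonnegative weak solution with bounded energy and entropy. It belongs to $\mathcal C_b^\infty([t_0,\infty);\mathcal S(\mathbb R^3))$ for every $t_0>0$.*

A *steady state* is a nonnegative solution $F\in L^1_3$ of (1.2) in the sense of distributions. The third moment is what makes the energy dissipation finite. Since $\mathcal Q_e(F,F)\in L^1$, one has $|\widehat F(\xi)|\le C\min(1,|\xi|^{-2})$. Hence $F\in L^2$, and $F\in\mathcal S$ by Theorem 1.1.

For constant restitution, steady states were constructed in [9] and their tails were described in [6]. Mischler and Mouhot [11] proved uniqueness and stability for $e$ close to $1$; see [4] for a particle bath. The closest work to ours is that of Alonso and Lods [2]. They proved that, for viscoelastic hard-spheres, (1.2) has a unique solution when $\mu$ is small. Stability in a weakly inhomogeneous setting, again in a nearly elastic regime, is due to Tristani [15], and the freely cooling gas is studied in [3].

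These uniqueness proofs all perturb the elastic equation. Strong inelasticity has been treated for Maxwell molecules [5, 7] and for one-dimensional kernels close to the Maxwell one [1].

### 1.2. Energy balance and the role of $\mu$

The energy $\mathcal E(t)=\int f|v|^2dv$ satisfies
$$\mathcal E'=6\mu-\iint f(v)f(v_\star)\Psi(|v-v_\star|)\,dv\,dv_\star,\qquad \Psi(R)=2R^3\int_0^1z^3\omega(Rz)\,dz .$$
Since $\omega$ is nondecreasing, $\Psi$ is a convex function of $R^2$ (see [2]). Jensen's inequality gives $\mathcal E'\le6\mu-\Psi(\sqrt{2\mathcal E})$. Therefore
$$\limsup_{t\to\infty}2\mathcal E(t)\le R_\mu^2,\qquad\text{where }\ \Psi(R_\mu)=6\mu.\tag{1.4}$$

If $e$ is constant, a dilation of velocities removes $\mu$ from (1.2). For the law (1.3), a dilation changes $e(\cdot)$, so different values of $\mu$ give different problems. Typical collisions are nearly elastic when $\mu$ is small and nearly completely inelastic when $\mu$ is large. For every $\mu$, all values of $e$ in $(0,1)$ occur in the same equation.

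### 1.3. Main results and strategy

Our main result removes the smallness assumption of [2] and describes the long-time behaviour of all solutions.

**Theorem 1.2.** *Assume (1.3). For every $\mathfrak a>0$ and every $\mu>0$, equation (1.2) has exactly one steady state $F_\mu$, and it is radially symmetric. There is $\lambda_0=\lambda_0(\mathfrak a,\mu)>0$ such that every solution given by Theorem 1.1 satisfies*
$$\|f(t)-F_\mu\|_{\mathbf H^N_k}\le C(f_0,N,k)\exp(-\lambda_0t)\qquad\forall t\ge1,\ \forall N,k\ge0 .$$

It follows from two independent statements. The first is that the gas becomes isotropic, at a rate that does not depend on the material.

**Theorem 1.3.** *Assume (1.3), and let $f$ be a solution given by Theorem 1.1. There is $C>0$ such that*
$$\|f(t)-f(t)\circ\mathsf R\|_{\dot H^{-3}}\le C\exp\big(-\mu^{1/3}t/50\big)\qquad\forall t\ge1,\ \forall\,\mathsf R\in O(3).$$

The second concerns radial solutions and holds for a large class of restitution coefficients.

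**Assumptions 1.4.** The function $e\in\mathcal C^2(0,\infty)$ takes values in $[0,1)$, the mapping $r\mapsto re(r)$ is concave and nondecreasing, and $(r/j')'\le2r/j$.

Constant coefficients satisfy these assumptions, and so does (1.3) (see Section 3.1). For a radial $h$ of zero mass, put
$$H(c)=\int_{|v|^2>c}h\,dv,\qquad\mathcal W(h)=\int_0^\infty|H(c)|\,dc .$$
Then $\mathcal W(f-g)$ is the Kantorovich distance between the laws of $|v|^2$ under $f$ and $g$.

**Theorem 1.5.** *Under Assumptions 1.4, any two radial solutions $f,g$ of (1.1) in the Schwartz class satisfy*
$$\frac d{dt}\mathcal W(f-g)\le-\kappa(t)\,\mathcal W(f-g),\qquad\kappa(t)=\frac1{10}\int(f+g)\,|v|\,\omega(|v|)\,dv .$$

The search for contractive distances goes back to Tanaka [14]. It was carried over to inelastic Maxwell models in [5, 7], and negative Sobolev norms are used for Maxwell molecules in [12]. These works rely on a collision rate that does not depend on the velocities.

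For Theorem 1.5 we differentiate $K$ with respect to the energy of one particle. That particle contributes a nonnegative kernel. Its partner contributes a kernel whose negative part is paid for by the energy dissipation.

For Theorem 1.3 we fix $v_\star$ and expand in spherical harmonics around it. In the variable $\log|v-v_\star|$, the collision operator is then a convolution with slowly varying coefficients, because the exponent $1/5$ in (1.3) forces $|re'(r)|\le0.064$ for all $r$. All modes are dissipative except for one radial term, created by the variation of $e$. The thermal bath absorbs this term when $h=f-f\circ\mathsf R$.

This second argument uses the specific law (1.3). For the other coefficients allowed in [2], we do not claim uniqueness beyond the radial class covered by Theorem 1.5.

### 1.4. Organization of the paper

Section 2 proves Theorem 1.5. Section 3 establishes the dissipativity of the collision operator in $\dot H^{-3}$. Theorems 1.3 and 1.2 are proved in Section 4. Appendix A contains the estimates for variable coefficients, and Appendix B treats the terms of order zero in the lowest modes.

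### 1.5. Notation

The spaces $L^1_k$ and $\mathbf H^N_k$ carry the weight $(1+|v|^2)^{k/2}$. The Fourier transform is unitary and $\|h\|^2_{\dot H^{-3}}=\int|\widehat h|^2|\xi|^{-6}d\xi$. We write $P_\ell$ for the Legendre polynomials and $S_{\ell m}$ for real orthonormal spherical harmonics. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$. Decimal constants are rounded in the direction required by the inequality. They come from explicit integrals or from explicit functions of one real variable.

## 2. Contraction properties for radial distributions

Assumptions 1.4 hold throughout this section. Thus $j$ is concave, $\frac12\le j'\le\beta$, and $b$ and $\omega$ are nondecreasing.

### 2.1. Radial form of the collision operator

Fix $p=|v|$ and $q=|v_\star|$, and put $x=p^2$, $y=q^2$. When the directions of $v$ and $v_\star$ are averaged, $a=v\cdot n$ and $a_\star=-v_\star\cdot n$ are independent and uniform on $[-p,p]$ and $[-q,q]$. Set
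$$r=a+a_\star,\qquad a'=a-j(r),\qquad a_\star'=a_\star-j(r),$$
$$x'=x-a^2+a'^2,\qquad y'=y-a_\star^2+a_\star'^2,$$
and $\mathcal R=\{|a|\le p,\ |a_\star|\le q,\ r>0\}$. The average of $K[\Phi(|\cdot|^2)]$ is $K_1+K_2$, where
$$K_1=\frac1{pq}\int_{\mathcal R}r\,\big(\Phi(x')-\Phi(x)\big),\qquad K_2=\frac1{pq}\int_{\mathcal R}r\,\big(\Phi(y')-\Phi(y)\big).$$
The collision frequency is $\nu=\frac1{pq}\int_{\mathcal R}r$.

Let $E(r)=2r^3\omega(r)=r(x+y-x'-y')$. For $\Phi(x)=x$ one finds $\partial_x(K_1+K_2)=-d$, where
$$d(x,y)=\frac1{2p^3q}\int_0^pa\,\big[E(q+a)-E(|q-a|)\big]\,da\ \ge\ 2q\,\omega(q).\tag{2.1}$$
The inequality holds because the bracket is at least $12aq^2\omega(q)$.

**Lemma 2.1.** *Consider two points $(a_i,a_{\star i})$ with $0<r_1<r_2$ and with the same positive value of $a^2-a'^2$. Put $S=a_{\star1}+a_{\star2}$. If $S\le0$, then $a_2\le a_1$. If $S\ge0$, then $a_1-a_2\le b(r_2)(r_2-r_1)$.*

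*Proof.* We have $a_i>|a_i'|$ and $a_i'=b(r_i)r_i-a_{\star i}$. The identity $a_1^2-a_2^2=a_1'^2-a_2'^2$ gives
$$a_1-a_2=\frac{\vartheta}{1-\vartheta}\big(j(r_2)-j(r_1)\big),\qquad\vartheta=\frac{a_1'+a_2'}{a_1+a_2}=\frac{b(r_1)r_1+b(r_2)r_2-S}{r_1+r_2-S}.$$
If $S\le0$, then $\vartheta\ge0$. If $S\ge0$, then $\vartheta\le b(r_2)$, and we use $j(r_2)-j(r_1)\le\beta(r_2)(r_2-r_1)$. ∎

### 2.2. The tagged particle

**Lemma 2.2.** *One has $\partial_xK_1=-\nu\,\Phi'(x)+\int_0^\infty k_1(x,y,c)\Phi'(c)\,dc$, with $k_1\ge0$.*

*Proof.* Put $P=p^2-a^2$. Differentiate $K_1$ at fixed $a/p$ and $a_\star$. The derivative of the factor $r$ produces the term $a(\Phi(x')-\Phi(x))$. We integrate it by parts in $a$, using $a=-\frac12\partial_aP$; no boundary term appears. This yields
$$2p^3q\,\big(\partial_xK_1+\nu\Phi'(x)\big)=\int_{\mathcal R}\Phi'(x')\big[P(2r-j-j'a')+2raa'(1-j')\big].$$

In the coordinates $(a,r)$ one has $x'=x-2aj+j^2$. For $c\ne x$, the level set $\Gamma=\{x'=c\}\cap\mathcal R$ is described by
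$$a=\frac j2+\frac{x-c}{2j},\qquad a_\star=r-\frac j2+\frac{c-x}{2j},\qquad da=-\frac{j'a'}j\,dr .$$
Put $\gamma(r)=r(1/j'-1)\ge0$. Since $|\partial_ax'|=2j$ at fixed $r$, we get
$$4p^3q\,k_1=\int_\Gamma\Big[P\Big(\frac2\beta-1\Big)dr+P\,da+\gamma\,dP\Big],$$
where $\Gamma$ is oriented by increasing $r$. The last condition in Assumptions 1.4 reads $\gamma'\le2/\beta-1$.

If $c>x$, then $a$ increases along $\Gamma$, and $a_\star$ is positive and convex in $r$. If $c<x$, then $a$ is positive and convex in $j$, and $a_\star$ increases. In both cases $\Gamma$ is an arc, and each set $\{P>P_0\}$ is a sub-arc $(r_1,r_2)$. The layer-cake formula gives $4p^3q\,k_1=\int_0^\infty J\,dP_0$, with
$$J=\int_{r_1}^{r_2}\Big(\frac2\beta-1\Big)dr+a_2-a_1+\gamma(r_1)\mathbf 1_{P(r_1)=P_0}-\gamma(r_2)\mathbf 1_{P(r_2)=P_0}.$$

We claim that if $\Gamma$ starts at a point where $P>0$, then $P$ is minimal on $\Gamma$ at that point.

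- If $c<x$, the point lies on $a_\star=-q$, and the claim follows from Lemma 2.1.
- If $c>x$, the point lies on $a_\star=q$. There $|a'|=a_\star-(r-j)$ is maximal, hence so is $a^2=a'^2-(c-x)$.

Suppose first that $P(r_2)=P_0$. By the claim, $P(r_1)=P_0$ as well. The bound on $\gamma'$ gives $J\ge a_2-a_1$, which is nonnegative if $c>x$ and zero if $c<x$.

Suppose next that $P(r_2)>P_0$. Then $r_2$ is the end of $\Gamma$, so $a_{\star2}=q$, and $J\ge r_2-r_1+a_2-a_1$. This is nonnegative: trivially if $c>x$, and by Lemma 2.1 if $c<x$. ∎

### 2.3. The collision partner

**Lemma 2.3.** *One has $\partial_xK_2=\int_0^\infty k_2(x,y,c)\Phi'(c)\,dc$, with $\int(k_2)_-\,dc\le\frac9{20}\,d(x,y)$.*

*Proof.* The kernel $k_2$ is the value of $\partial_xK_2$ for $\Phi=\mathbf 1_{(c,\infty)}$. Put $G(a)=\int_{-q}^qr_+(\Phi(y')-\Phi(y))\,da_\star$. Then
$$k_2=\frac1{2p^3q}\int_0^pa\,\big[G'(a)-G'(-a)\big]\,da .$$
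If $c>y$, the condition $y'>c$ requires $a>0$ and $a_\star'<-|a_\star|$. Both $r$ and $|a_\star'|$ increase with $a$, so $k_2\ge0$.

Now let $c=y-\delta$ with $\delta>0$. Then $y'<c$ if and only if $r>r_0(a)$, where $r_0$ solves $r-j/2-\delta/(2j)=a$. Hence
$$-G(a)=\tfrac12\big((q+a)_+^2-r_0(a)^2\big)_+,\qquad r_0'=1-\chi,\qquad\chi=\frac{j'a_\star'}{j+j'a_\star'},$$
with $a_\star'=(\delta-j^2)/(2j)=br-a$ evaluated at $r_0$. Put $D=G'(-a)-G'(a)$ for $a>0$. In view of (2.1), it suffices to prove
$$\int D_+\,d\delta\le\tfrac9{20}\big[E(q+a)-E(|q-a|)\big].\tag{2.2}$$

Write $q_\pm=q\pm a$, and let $r_\pm,\chi_\pm$ be the values of $r_0,\chi$ at $\pm a$. From now on $b=b(q_+)$ and $\beta=1-b$. When $q_\pm>0$, $G(\pm a)$ is nonzero exactly for $\delta<\delta_\pm:=j(q_\pm)(2q-j(q_\pm))$.

*The case $a<q$.* Here $0\le\delta_+-\delta_-\le4aqb\beta$.

For $\delta<\delta_+$, the bounds $j'(r_+)\le\beta(r_+)$ and $a_\star'\le b(r_+)r_+$ give $\chi_+\le b/(1+b)$. We also have $\chi_+\le\chi_-$, since $\chi_-\ge0$ and both $j'$ and $a_\star'/j$ are nonincreasing in $r$. For $\delta\le\delta_-$, Lemma 2.1 with the two particles exchanged and $S=0$ gives $r_+-r_-\ge2a/(1+b)$. Thus, for $\delta<\delta_-$,
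$$D=2a-r_+(1-\chi_+)+r_-(1-\chi_-)\le D_0:=2a\big(1-(1+b)^{-2}\big).$$
For $\delta_-<\delta<\delta_+$, we have $r_+\ge q_-+2a/(1+b)$, because $r_+$ increases with $\delta$. So
$$D=q_+-r_+(1-\chi_+)\le D_0+\frac{qb}{1+b}.$$
Moreover $\delta_+\le\beta\big((1+b)q^2+2baq\big)$ and $E(q_+)-E(q_-)\ge4ab\beta(3q^2+a^2)$. Therefore
$$\frac{\int D_+\,d\delta}{E(q_+)-E(q_-)}\le\frac{\frac{2+3b}{2(1+b)}q^2+\frac{b(2+b)}{(1+b)^2}aq}{3q^2+a^2}\le\frac{\frac76q^2+\frac59aq}{3q^2+a^2}\le\frac9{20}.$$

*The case $a>q$.* Now $G(-a)=0$, $\chi_+\le0$ and $r_+\ge2a/(1+b)$. Hence $D\le2q-\beta q_+\le2bq$ on the range $\delta<\delta_+\le2b\beta qq_+$. Since $E(q_+)-E(a-q)\ge4b\beta q(3a^2+q^2)$, the ratio in (2.2) is at most $bqq_+/(3a^2+q^2)\le\frac14$. ∎

### 2.4. The contraction estimate

We allow source terms, which will be needed in Section 4. Theorem 1.5 is the case $S_f=S_g=0$.

**Proposition 2.4.** *Let $f,g$ be radial probability densities in the Schwartz class. Assume that they solve (1.1) with radial source terms $S_f,S_g\in L^1_2$ of zero mass. Then*
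$$\frac d{dt}\mathcal W(f-g)\le-\kappa(t)\,\mathcal W(f-g)+\|S_f-S_g\|_{L^1_2}.$$

*Proof.* Let $k=k_1+k_2$. Taking $\Phi(x)=x$ gives $\int k\,dc=\nu-d$. Lemmas 2.2 and 2.3 then give
$$\int|k|\,dc\le\nu-\frac d{10}.$$
Put $h=f-g$ and $m=(f+g)/2$. By the symmetry of $K$,
$$\int\big(\mathcal Q_e(f,f)-\mathcal Q_e(g,g)\big)\varphi\,dv=\iint h(v)\,m(v_\star)\,K[\varphi]\,dv\,dv_\star.\tag{2.3}$$
Denote by $\nu_m,k_m,d_m$ the averages of $\nu,k,d$ against $m(v_\star)$. Since $\int h\,\Phi(|v|^2)\,dv=\int H\Phi'\,dc$, we obtain
$$\partial_tH=-\nu_mH+\int_0^\infty H(x)\,k_m(x,\cdot)\,dx+\mu(4cH''-2H')+H_S ,$$
where $H_S$ is associated with $S_f-S_g$. Multiply by $\operatorname{sgn}H$ and integrate. The diffusion gives a nonpositive contribution, because $H(c)=O(c^{3/2})$ at $0$. The collisions contribute at most $-\frac1{10}\int d_m|H|$. Finally, $d_m\ge10\kappa$ by (2.1). ∎

## 3. Dissipativity properties of the collision operator

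From now on, $e$ is given by (1.3).

### 3.1. The restitution coefficient in logarithmic scale

We regard $b$ and $\beta$ as functions of $s=\log r$, and primes on them denote $\partial=d/ds$. Put $g_k=b^{(k)}/b'$ and $\mathsf y=5-4b\in(3,5)$. Differentiating (1.3) gives
$$b'=\frac{b(1-2b)}{\mathsf y},\qquad g_2=\frac12-\frac{15}{2\mathsf y^2},\qquad g_3=g_2^2-\frac{60b'}{\mathsf y^3},\qquad g_4=g_2^3-\frac{240g_2b'}{\mathsf y^3}-\frac{720b'^2}{\mathsf y^4}.$$
In particular $\max b'=1-\sqrt{15}/4<\varepsilon:=0.032$, the function $g_2$ decreases in $s$, and
$$\begin{gathered}0<b'\le\min\Big(\varepsilon,\ \frac\omega5,\ 0.046\,\beta,\ \frac{1-2b}6\Big),\qquad\frac{bb'}{(1-b^2)(1-b^2-bb')}\le0.014,\\ -\tfrac13\le g_2\le\tfrac15,\qquad-0.04\le g_3\le\tfrac19,\qquad|g_4|\le0.1 .\end{gathered}\tag{3.1}$$
We have $j'=\beta-b'\ge\frac12$ and $rj''=-(1+g_2)b'\le0$. Also $(r/j')'\le1.08/j'\le2/\beta$. So Assumptions 1.4 hold.

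### 3.2. Decomposition in spherical harmonics

Let $h\in\mathcal S$ have zero mass, momentum and energy. Put
$$\varphi=\frac1{96\pi}|\cdot|^3*h,\qquad\psi=\Delta\varphi .$$
Then $-\Delta^3\varphi=h$, and
$$\int h\varphi=\|\nabla\psi\|^2_{L^2}=\|h\|^2_{\dot H^{-3}},\qquad\int h\,\Delta\varphi=-\|\Delta\psi\|^2_{L^2}.$$
Fix $v_\star$ and expand
$$\varphi(v_\star+v)-\varphi(v_\star)-v\cdot\nabla\varphi(v_\star)=|v|\sum_{\ell,m}u_{\ell m}(\log|v|)\,S_{\ell m}(v/|v|).$$
By Taylor's formula, $u_{\ell m}$ and its derivatives decay exponentially as $s\to-\infty$. By the multipole expansion, the same holds as $s\to+\infty$, except that $u_{\ell m}$ itself may tend to a nonzero constant when $\ell=1,2$. There is no such constant for $\ell=0$, because $h$ has zero energy.

Define the polynomials
$$X_0=\lambda(1+\lambda)(2+\lambda),\qquad X_1=\lambda(1+\lambda)(3+\lambda),$$
$$X_\ell=(\ell-2+\lambda)(\ell+\lambda)(\ell+2+\lambda)\quad(\ell\ge2),\qquad Y_\ell(\lambda)=X_\ell(\lambda+1),$$
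and set $w_{\ell m}=X_\ell(\partial)u_{\ell m}$. Let $\psi_\star$ be the spherical average of $\psi(v_\star+\cdot)$, and put $\varpi(r)=\frac32\sup_{s\le\log r}b'(s)$.

**Proposition 3.1.** *For every $v_\star$,*
$$B(v_\star):=\int h(v)\,K[\varphi](v,v_\star)\,dv\le-\frac1{16}\sum_{\ell,m}\|w_{\ell m}\|^2+\int\varpi(|v|)\,\frac{\psi_\star(v)^2}{|v|}\,dv .$$

The rest of this section proves this proposition. We work with one mode at a time and drop the indices.

The operator $K$ vanishes on affine functions and commutes with rotations about $v_\star$. By the Funk–Hecke formula, it maps $|v|\,u\,S_{\ell m}$ to $|v|^2(\mathcal Gu-u)S_{\ell m}$, where $\mathcal G=\mathcal G_1+\mathcal G_2$ and
$$\mathcal G_1u(s)=\int_0^1\rho\,P_\ell(\cos\theta)\,u(s+\log\rho)\,dx,\qquad\mathcal G_2u(s)=\int_0^12z^2P_\ell(z)\,\tilde u(s+\log z)\,dz .$$
Here $\tilde u(s)=\beta(s)\,u(s+\log\beta(s))$. In $\mathcal G_1$ we put $x=z^2$, $z=\cos\alpha$, $b=b(s+\log z)$, and
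$$\rho\exp(i\theta)=1-\beta x+i\beta\sqrt{x(1-x)}=z\exp(-i\alpha)\,(b+i\tan\alpha).\tag{3.2}$$
Thus $\rho^2=1-x+b^2x$ increases with $b$, while $\theta\in[0,\pi/2]$ decreases with $b$. The map $s\mapsto s+\log\rho$ has derivative at least $1$, so composition with it does not increase $L^2$ norms. At $b=\frac12$, the values of $\rho,\theta$ are given by
$$\rho_0^2=1-\tfrac34x,\qquad\cos\theta_0=\frac{1+2\rho_0^2}{3\rho_0}\ge\frac{2\sqrt2}3 .$$

The operator $-\Delta^3$ maps $|v|\,u\,S_{\ell m}$ to $|v|^{-5}\big(Y(-\partial)X(\partial)u\big)S_{\ell m}$. Integrating by parts gives $B(v_\star)=\sum B_{\ell m}$, with
$$B_{\ell m}=\big\langle w,\ Y(\partial)(\mathcal Gu-u)\big\rangle .$$
Moreover $Y(\partial)u=Z(\partial)w$, where $Z=Y/X$ is given by
$$Z_0=1+\frac3\lambda,\qquad Z_1=1+\frac{8/3}\lambda+\frac{1/3}{3+\lambda},$$
$$Z_\ell=1+\frac{15/8}{\ell-2+\lambda}+\frac{3/4}{\ell+\lambda}+\frac{3/8}{\ell+2+\lambda}\qquad(\ell\ge2).\tag{3.3}$$
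The fraction $(k+\partial)^{-1}w$ stands for $\int_0^\infty\exp(-k\sigma)\,w(s-\sigma)\,d\sigma$.

The operator $\mathcal G_2$ acts on $\tilde u$ as a convolution with symbol $\Gamma_\ell(\lambda)=\int_0^12z^{2+\lambda}P_\ell(z)\,dz$. One has
$$\Gamma_0=\frac2{3+\lambda},\qquad\Gamma_1=\frac2{4+\lambda},\qquad\Gamma_{\ell+2}=\frac{2-\ell+\lambda}{\ell+5+\lambda}\,\Gamma_\ell .$$
For $\ell\le3$, this gives $Y_\ell\Gamma_\ell=2(1+\lambda)(2+\lambda)$. With $V=(1+\partial)u$, we obtain the exact formula
$$Y\mathcal G_2u(s)=2c_1V(s+\log\beta)+2c_2V'(s+\log\beta)\qquad(\ell\le3),\tag{3.4}$$
where $c_1=2\beta-3b'-b''$ and $c_2=(\beta-b')^2/\beta$ are evaluated at $s$. By (3.1),
$$1\le c_1\le2\beta,\qquad c_3:=c_1-2c_2\in\big[0,\tfrac43b'\big].$$

### 3.3. The modes $\ell\ge3$

**Lemma 3.2.** *If $\ell\ge3$, then $B_{\ell m}\le-\frac1{16}\|w\|^2$.*

*Proof.* We first bound the angular factor. Let $\ell\ge n\ge3$. By Sturm comparison, $P_\ell(\cos\theta)\le P_n(\cos\theta)$ up to the first zero of $P_\ell(\cos\theta)$. Beyond that zero, $|P_\ell|$ is bounded by its first interior extremum, and this extremum decreases with $\ell$ (Szegő [13]). It equals $1/\sqrt5$ for $\ell=3$ and $3/7$ for $\ell=4$.

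Now $\theta\ge\theta_0$, $P_3(\cos\theta_0)\ge0.68$ and $P_4(\cos\theta_0)\ge0.49$. Hence $|P_\ell(\cos\theta)|\le P_n(\cos\theta_0)$ for $n=3,4$. Using $dx=\frac83\rho_0\,|d\rho_0|$, one computes
$$\int_0^1\rho_0P_3(\cos\theta_0)\,dx\le0.621,\qquad\int_0^1\rho_0P_4(\cos\theta_0)\,dx\le0.527 .$$
By Lemma A.1, $Y\mathcal G_1u=\mathcal G_1Yu+\mathcal Cu$, with $\|\mathcal Cu\|\le0.078\|Yu\|$.

*The case $\ell\ge4$.* The explicit formulas give $|\Gamma_4(i\tau)|,|\Gamma_5(i\tau)|\le\frac16$, and the recurrence extends this to all $\ell\ge4$. Lemma A.1 also gives $\|Y\tilde u\|\le1.14\|Yu\|$. Thus
$$\|Y\mathcal Gu\|\le(0.527+0.078+0.19)\|Yu\|=0.795\,\|Yu\|.$$
By (3.3), $Z(i\tau)$ lies in the disc with diameter $[1,\frac{35}{16}]$. That is, $\frac{51}{16}\operatorname{Re}Z\ge\frac{35}{16}+|Z|^2$. It follows that $\langle w,Yu\rangle\ge0.928\|w\|\|Yu\|$ and $\|Yu\|\ge\|w\|$. Hence $B_{\ell m}\le-0.13\|w\|^2$.

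*The case $\ell=3$.* Put $M=\rho P_3(\cos\theta)$ and $M_0=\rho_0P_3(\cos\theta_0)$. Since $b(s+\log z)\le b(s)$ and $\int_0^1x/\rho_0\,dx=\frac{20}{27}$,
$$\int_0^1\frac{M^2}{M_0}\,dx\le\int_0^1M_0\frac{\rho^2}{\rho_0^2}\,dx\le0.621-\frac12\Big(\frac14-b(s)^2\Big).$$
Young's inequality with parameter $1.55$, applied also to $\mathcal Cu$, gives
$$\langle w,Y\mathcal G_1u\rangle\le0.775\int\Big(0.574+\frac{b^2}2\Big)w^2\,ds+0.2255\,\|Yu\|^2 .$$

Write (3.4) as $2c_2(2V+V')+2c_3V$. We have $\|V\|\le\|w\|/15$. Also $c_2^2/\beta^2$ is at most the Jacobian $1-b'/\beta$ of $s\mapsto s+\log\beta$. Therefore
$$\langle w,Y\mathcal G_2u\rangle\le\int\big(0.15\beta^2+0.006\big)w^2\,ds+\tfrac{20}3\|2V+V'\|^2 .$$
The total coefficient of $w^2$ in these two bounds is convex in $b$, and it is at most $0.601$ at $b=0$ and at $b=\frac12$. By Plancherel's theorem, $B_{3m}\le-\inf_\tau\Lambda(\tau)\,\|w\|^2$, where
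$$\Lambda=\operatorname{Re}Z-0.601-0.2255|Z|^2-\frac{20}3\,\frac{4+\tau^2}{(9+\tau^2)(25+\tau^2)}.$$
Partial fractions give
$$\Lambda\ge0.1735+\frac{2.668}{9+\tau^2}-\frac{8.096}{25+\tau^2}\ge0.1735-\frac{(\sqrt{8.096}-\sqrt{2.668})^2}{16}>0.08 .$$
This completes the proof. ∎

### 3.4. The modes $\ell\le2$

Here $X=\lambda\widetilde X$. Put $U=\widetilde X(\partial)u$, so that $U'=w$ and $U(-\infty)=0$. Let
$$c=\frac{Y(\partial)(\mathcal G1-1)}{\widetilde X(0)}.$$

**Lemma 3.3.** *If $\ell\le2$, then $B_{\ell m}\le-\frac1{16}\|w\|^2+\int c\,UU'\,ds$.*

*Proof.* *First step: freezing the coefficient.* Write $\rho=\exp(-\sigma)$. If $b$ were constant, $\mathcal G_1$ would be the convolution with
$$\kappa^b(\sigma)=\frac{2\rho^3}{1-b^2}\,P_\ell\Big(\frac{b+\rho^2}{(1+b)\rho}\Big)\mathbf 1_{\rho>b}.$$
By Lemmas A.1 and A.2, we may replace $Y\mathcal G_1u(s)$ by $\int\kappa^{b(s)}(\sigma)\,Yu(s-\sigma)\,d\sigma$, up to a multiple of $U(s)$ and a small remainder. We then use (3.3), (3.4) and the identity $U(s-\sigma)=U(s)-\int_0^\sigma w(s-\sigma')\,d\sigma'$. The result is
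$$Y(\mathcal Gu-u)(s)=-w(s)+c(s)U(s)+\int_0^\infty N(s,\sigma)\,w(s-\sigma)\,d\sigma+R(s),\tag{3.5}$$
where
$$\|R\|\le\epsilon_\ell\|w\|,\qquad(\epsilon_0,\epsilon_1,\epsilon_2)=(0.209,\ 0.257,\ 0.239).$$
The coefficient of $U$ is identified by taking $u\equiv1$ in this identity.

The kernel is $N=N_1+N_2$, where $N_2$ comes from (3.4). The part $N_1$ is the inverse Laplace transform of $Z(\widehat\kappa^{\,b}-1)+1$, once its pole at $0$ is removed. On its support, $\kappa^b$ is a combination of powers $\rho^k$ with $Y(-k)=0$, so partial fractions give $N_1$ explicitly. Below, $b=b(s)$.

For $\ell=0$, with $A_0=2b^3/(1-b^2)$:
$$N_1=A_0\mathbf 1_{\rho>b},\qquad N_2=-c_1\mathbf 1_{\rho>\beta}-c_3(\rho/\beta)^2\mathbf 1_{\rho<\beta}.$$

For $\ell=1$, with $A_1=\frac{4b^3(2+b)}{3(1-b)(1+b)^2}$ and $\gamma_3=\frac13\big(\frac2{(1+b)^2}-1\big)$:
$$N_1=\gamma_3\rho^3+A_1\mathbf 1_{\rho>b}+\frac{2\rho^3}{3(1+b)^2}\mathbf 1_{\rho<b},$$
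$$N_2=-\tfrac23c_1\mathbf 1_{\rho>\beta}+\big(\tfrac13c_1-c_3\big)(\rho/\beta)^3\mathbf 1_{\rho<\beta}.$$

For $\ell=2$, with $A_2=\frac{b^3(10+5b+b^2)}{2(1-b)(1+b)^3}$, $\gamma_2=\frac34\big(1-\frac{4b}{(1+b)^3}\big)$ and $\gamma_4=\frac38\big(\frac4{(1+b)^3}-1\big)$:
$$N_1=-\gamma_2\rho^2+\gamma_4\rho^4+A_2\mathbf 1_{\rho>b}+\frac{3b\rho^2+\frac32\rho^4}{(1+b)^3}\mathbf 1_{\rho<b},$$
$$N_2=-\tfrac14c_1\mathbf 1_{\rho>\beta}+\Big[\tfrac12c_3(\rho/\beta)^2+\big(\tfrac34c_1-\tfrac32c_3\big)(\rho/\beta)^4\Big]\mathbf 1_{\rho<\beta}.$$

*Second step: the norm of $N$.* Put $|N|_*^2=\frac12\int_0^1N^2\rho^{-3}d\rho$. By the Cauchy–Schwarz inequality against the probability measure $2\exp(-2\sigma)d\sigma$, the integral operator in (3.5) has norm at most $n_\ell=\sup_s|N(s,\cdot)|_*$. We shall use
$$|\beta\mathbf 1_{\rho>\beta}|_*^2=\frac{b(2-b)}4,\qquad|b^3\mathbf 1_{b<\rho<\beta}|_*=\frac{b^2\sqrt{1-2b}}{2\beta}\le0.061,\qquad|\rho^k\mathbf 1_{\rho<a}|_*=\frac{a^{k-1}}{2\sqrt{k-1}}.$$

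For $\ell=0$, we have $0\le c_1-A_0\le2\beta-A_0$, and $-c_3$ has the sign opposite to $A_0$. Hence
$$|N|_*^2\le b(2-b)-\frac{b^4(3-b)}{(1-b)^2(1+b)}+\frac{c_3^2}{4\beta^2}\le0.513+0.001,$$
the maximum of the first two terms being near $b=0.377$. Thus $n_0\le0.72$.

For $\ell=1$, one has $\frac52b^3\le N_1\le0.38$ on $\{\rho>\beta\}$. This region contributes to $|N|_*^2$ at most
$$b(2-b)\Big(\frac23-\frac{5b^3}{4\beta}\Big)^2\le0.2,$$
with maximum near $b=0.33$. On $\{\rho<\beta\}$, the powers $\rho^3$ that are present on the whole region have total norm at most $(\frac23+\gamma_3\beta^2)/\sqrt8$. This is at most $0.354$ for $b\le\frac14$, and at most $0.255$ for $b\ge\frac14$. The other two terms have disjoint supports. Since $A_1\le3b^3$, their sum has norm at most $0.089$ and $0.185$ in these two ranges. Thus $n_1^2\le0.2+0.443^2$, and $n_1\le0.63$.

For $\ell=2$, on $\{\rho>\beta\}$ one has $A_2-\gamma_2^2/(4\gamma_4)\le N_1\le0.48$. The lower bound is always at least $-\frac18$, and it is nonnegative for $b\ge0.3$. So $|N|\le\frac34\beta$ on this region, and $|N|\le\frac12\beta$ if $b\ge0.3$.

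On $\{\rho<\beta\}$, the term $\frac12c_3(\rho/\beta)^2$ has norm at most $0.016$. Since $1.2\beta\le\frac34c_1-\frac32c_3\le\frac32\beta$, the remaining powers $\rho^2,\rho^4$ present on the whole region have squared norm at most
$$\Pi=\frac{\mathsf d^2}4-\frac{\mathsf d\mathsf g}4+\frac{\mathsf g^2}{12},\qquad\mathsf d=\gamma_2\beta,\quad\mathsf g=\frac32+\gamma_4\beta^3 .$$
The last two terms of $N_1$ have disjoint supports. Their norms on this region are $A_2\sqrt{1-2b}/(2b\beta)$ and at most $b^2(1.5+0.434b)(1+b)^{-3}$. We obtain the following upper bounds.

| range of $b$ | squared norm on $\rho>\beta$ | $\sqrt\Pi$ | $A_2/b^3$ | last two terms of $N_1$ |
|---|---|---|---|---|
| $[0,\,0.2]$ | 0.051 | 0.472 | 5 | 0.105 |
| $[0.2,\,0.3]$ | 0.072 | 0.376 | 4 | 0.177 |
| $[0.3,\,0.5]$ | 0.047 | 0.376 | 3.78 | 0.264 |

The last row is the worst one. It gives $n_2^2\le0.047+(0.376+0.264+0.016)^2$, so $n_2\le0.692$.

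In all three cases $n_\ell+\epsilon_\ell\le0.931<\frac{15}{16}$. The lemma follows from (3.5). ∎

*Proof of Proposition 3.1.* By Lemmas 3.2 and 3.3, it remains to estimate, for $\ell\le2$,
$$\int c\,UU'\,ds=\tfrac12c(\infty)U(\infty)^2-\tfrac12\int c'U^2\,ds .$$
By Lemma B.1, this quantity vanishes for $\ell=1$ and is nonpositive for $\ell=2$. For $\ell=0$ we have $U(\infty)=0$, $-c'/2\le\varpi$ and $U(\log|v|)=\sqrt{4\pi}\,|v|\,\psi_\star(v)$. This gives the last term in the statement. ∎

## 4. Uniqueness

### 4.1. Convergence to radial symmetry

We first combine the collisional dissipation with that of the bath.

**Lemma 4.1.** *For every $v_\star$,*
$$\frac1{16}\sum_{\ell,m}\|w_{\ell m}\|^2+\mu\|\Delta\psi\|^2_{L^2}\ge\Big(\frac\mu{256}\Big)^{1/3}\|h\|^2_{\dot H^{-3}}.$$

*Proof.* Put $W(r)=w(\log r)/r$, so that $\|w\|^2=\int_0^\infty rW^2dr$. Let $\phi(r)=ru(\log r)$ and $L_k=\partial_r+(k+1)/r$. Then
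$$W=(r\phi)'''\ \ (\ell=0),\qquad W=(rL_1\phi)''\ \ (\ell=1),\qquad W=rL_{\ell-2}L_{\ell-1}L_\ell\phi\ \ (\ell\ge2).$$
The operator $L_k$ lowers by one the order of spherical Bessel functions. Hence, up to a unimodular constant, $W$ is a Hankel transform of the $(\ell,m)$ component of $|\xi|^{-3}\widehat h(\xi)\exp(i\xi\cdot v_\star)$. Its order is $\mathsf n=-\frac12,\ \frac12,\ \ell-\frac52$ in the three cases.

Since $\mathsf n^2\ge\frac14$, Plancherel's theorem gives
$$\|h\|^2_{\dot H^{-3}}=\sum_{\ell,m}\int_0^\infty W^2dr,\qquad\|\Delta\psi\|^2_{L^2}\ge\sum_{\ell,m}\int_0^\infty W'^2dr .$$
The lowest Neumann eigenvalue of $-\partial_r^2+r$ on the half-line is $1.0187\ldots>1$, the modulus of the first zero of $\mathrm{Ai}'$. By scaling,
$$\int_0^\infty\Big(\frac r{16}W^2+\mu W'^2\Big)dr\ge16^{-2/3}\mu^{1/3}\int_0^\infty W^2dr .$$
Summing over $\ell,m$ proves the lemma. ∎

*Proof of Theorem 1.3.* The function $g=f\circ\mathsf R$ also solves (1.1). The difference $h=f-g$ has zero mass, momentum and energy. With $m=(f+g)/2$, identity (2.3) gives
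$$\frac12\frac d{dt}\|h\|^2_{\dot H^{-3}}=\int m(v_\star)B(v_\star)\,dv_\star-\mu\|\Delta\psi\|^2_{L^2}.\tag{4.1}$$

We now use the fact that $\widehat\psi$ has zero mean on every sphere centred at the origin. The function $\widehat{\psi_\star}$ is the spherical mean of $\widehat\psi(\xi)\exp(i\xi\cdot v_\star)$, and therefore also of $\widehat\psi(\xi)(\exp(i\xi\cdot v_\star)-1)$. Hence
$$|\widehat{\psi_\star}(\xi)|^2\le\min\Big(1,\frac{|\xi|^2|v_\star|^2}3\Big)\,\frac1{4\pi}\int_{\mathbb S^2}\big|\widehat\psi(|\xi|n)\big|^2dn .$$
Kato's inequality $\int\phi^2|v|^{-1}dv\le\frac\pi2\int|\xi||\widehat\phi|^2d\xi$ (see [10]) and Plancherel's theorem yield
$$\int\frac{\psi_\star^2}{|v|}\,dv\le\frac{\pi|v_\star|}{2\sqrt3}\|h\|^2_{\dot H^{-3}},\qquad\int\psi_\star^2\,dv\le\frac{|v_\star|^2}3\|h\|^2_{\dot H^{-3}}.\tag{4.2}$$

By (3.1), $\omega(r)$ increases and $\omega(r)r^{-1/5}$ decreases. Put $\varpi_0=\frac32\min(\varepsilon,\omega(R_\mu)/5)$. Then
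$$\frac{\varpi(r)}r\le\frac{\varpi_0}r\max\Big(1,\Big(\frac r{R_\mu}\Big)^{1/5}\Big)\le\varpi_0\Big(\frac1r+\frac{0.082}{R_\mu}\Big).$$
By (1.4), $\int m|v_\star|^2dv_\star\le0.505R_\mu^2$ for large $t$. With (4.2) and the Cauchy–Schwarz inequality, this gives
$$\int m(v_\star)\int\varpi(|v|)\frac{\psi_\star^2}{|v|}\,dv\,dv_\star\le0.66\,\varpi_0R_\mu\,\|h\|^2_{\dot H^{-3}}.$$

On the other hand, $\omega(R_\mu z)\ge z^{1/5}\omega(R_\mu)$ for $z\le1$, so $\mu\ge R_\mu^3\,\omega(R_\mu)/12.6$. Since $\varpi_0^3\le\frac{27}8\varepsilon^2\omega(R_\mu)/5$, we obtain
$$0.66\,\varpi_0R_\mu\le0.136\,\mu^{1/3}.$$
Finally $256^{-1/3}>0.157$. Proposition 3.1, Lemma 4.1 and (4.1) therefore give, for large $t$,
$$\frac12\frac d{dt}\|h\|^2_{\dot H^{-3}}\le-\frac{\mu^{1/3}}{50}\|h\|^2_{\dot H^{-3}}.$$
The time from which this holds does not depend on $\mathsf R$. The theorem follows. ∎

### 4.2. Uniqueness and stability of the steady state

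*Proof of Theorem 1.2.* Let $f$ be a solution and let $\bar f$ be its spherical average. Averaging Theorem 1.3 over $\mathsf R$ shows that $f-\bar f$ decays exponentially in $\dot H^{-3}$. By Theorem 1.1, it is bounded in $\mathcal S$ for $t\ge1$. By interpolation, it decays in every $\mathbf H^N_k$, at any rate smaller than $\mu^{1/3}/50$.

The function $\bar f$ solves (1.1) with a source $S_f$, equal to the spherical average of $\mathcal Q_e(f,f)-\mathcal Q_e(\bar f,\bar f)$. This source has zero mass and decays exponentially, since
$$\|S_f\|_{L^1_2}\le C\|f-\bar f\|_{L^1_3}\|f\|_{L^1_3}.$$

Let $g$ be a second solution, and apply Proposition 2.4 to $\bar f$ and $\bar g$. These are probability densities, uniformly bounded in $L^\infty$, so they cannot concentrate at the origin. Hence $\inf_{t\ge1}\kappa(t)>0$, and $\mathcal W(\bar f-\bar g)$ decays exponentially.

For radial $h$ of zero mass, $|\widehat h(\xi)|\le C|\xi|^2\,\mathcal W(h)$. A second interpolation therefore shows that $f-g$ decays exponentially in every $\mathbf H^N_k$.

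Take first $g=f(\cdot+t')$ with $t'\ge0$. All constants are uniform in $t'$, so $f(t)$ converges in $\mathcal S$ to a radial function $F_\mu$, which is a steady state. Every steady state is a solution of (1.1) that is constant in time, and any two solutions approach each other. Hence $F_\mu$ is the only steady state.

Take finally $g=F_\mu$. Then $\kappa(t)\ge\frac1{10}\int F_\mu|v|\,\omega(|v|)\,dv$, which does not depend on $f_0$. This gives a rate $\lambda_0$ depending only on $\mathfrak a$ and $\mu$. ∎

## Appendix A: Estimates for variable coefficients

We use the notation of Section 3. Dots denote derivatives of $Y$ with respect to $\lambda$.

### A.1. Commutators

**Lemma A.1.** *Let $\mathcal C=Y\mathcal G_1-\mathcal G_1Y$.*

1. *If $\ell\ge3$, then $\|\mathcal Cu\|\le0.078\|Yu\|$ and $\|Y\tilde u\|\le1.14\|Yu\|$.*
2. *If $\ell=0,1,2$, then $\mathcal Cu=\tilde c\,U+R_1$, where $\tilde c$ does not depend on $u$, and $\|R_1\|/\|w\|\le0.173,\ 0.212,\ 0.173$ respectively.*

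*Proof.* Put $D_k=b'^k\rho^{-\lambda}\partial_b^k\big(\rho^{1+\lambda}P_\ell(\cos\theta)\big)$, a polynomial of degree $k$ in $\lambda$. Leibniz's rule gives $\mathcal Cu(s)=\int_0^1[C(\partial)u](s+\log\rho)\,dx$, where the coefficients of $C$ are evaluated at $(s,x)$ and
$$C=\widehat YD_1+\big(\tfrac12\ddot Y+3g_2\big)D_2+D_3,\qquad\widehat Y=\dot Y+\tfrac12g_2\ddot Y+g_3 .$$

By (3.2), $b'^k\partial_b^k(\log\rho+i\theta)$ has modulus $(k-1)!\,\eta^k$, where $\eta=b'z/\rho\le b'/b\le\frac15$. Moreover
$$\rho\eta\le\varepsilon z,\qquad\rho\eta^2\le\frac{\varepsilon^2x}{\sqrt{1-x}}.$$
Recall that $P_\ell(\cos\theta)=\sum_{|k|\le\ell}p_k\exp(ik\theta)$, with $p_k\ge0$, $\sum p_k=1$ and $\sum p_kk^2=\ell(\ell+1)/2$.

Let $\Sigma$ be a common bound for the operators $(1+\lambda)\cos\phi+ik\sin\phi$, with $|k|\le\ell$ and $\phi\in\mathbb R$, in one of the two senses specified below. Then $D_2$ is bounded by $\rho\eta^2\Sigma(\Sigma+1)$, and $D_3$ by $\rho\eta^3\Sigma(\Sigma+1)(\Sigma+2)$. So $C-\widehat YD_1$ is bounded by
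$$\rho\eta^2\,\Sigma(\Sigma+1)\Big(\tfrac12\ddot Y+1+\frac{\Sigma+2}5\Big).\tag{A.1}$$

*Proof of (1).* A product of $n$ of these operators applied to $\phi_0$ is bounded pointwise by $\big(\sum_i\binom ni\ell^{2i}|(1+\partial)^{n-i}\phi_0|^2\big)^{1/2}$. By Plancherel's theorem, we may use (A.1) in $L^2$ with the multiplier $\Sigma=y_1$, where $y_i=|\ell-1+2i+i\tau|$ for $i=0,1,2$ (the last $i$ being the imaginary unit).

We have $|Y|=y_0y_1y_2$, $|\ddot Y|=6y_1$, $y_1\ge4$ and $y_0y_2\ge\frac34y_1^2$. So (A.1) is at most $5.92\,\rho\eta^2|Y|$.

For $D_1$ we use the better multiplier $\Sigma_1=(1+\tau^2+\ell(\ell+1)/2)^{1/2}$. For $\ell\ge3$ one checks that $\Sigma_1\le y_1$ and $\Sigma_1^2(y_0^{-2}+y_2^{-2})\le2$. Hence $\Sigma_1|\dot Y|\le3|Y|$, and
$$\Sigma_1\big(|\dot Y|+\tfrac16|\ddot Y|+\tfrac19\big)\le3.23\,|Y| .$$
Integration in $x$ gives the constant $3.23\cdot\frac23\varepsilon+5.92\cdot\frac43\varepsilon^2\le0.078$.

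The same computation applies to $\tilde u$, with $\rho=\beta$, no angular factor, and $\eta=b'/\beta\le0.046$. The Jacobian is now at least $0.954$. This gives the constant $(1+3.23\varepsilon+5.92\cdot0.046\,\varepsilon)/\sqrt{0.954}\le1.14$.

*Proof of (2).* For a polynomial $\mathsf p$ of degree at most $3$, write
$$\frac{\mathsf p}X=\frac{\mathsf p(0)}{\widetilde X(0)\lambda}+R_{\mathsf p},$$
where $R_{\mathsf p}$ is a bounded multiplier. We also have $\|U(\cdot+\log\rho)-U\|\le\bar\sigma\|w\|$, with $\bar\sigma=-\frac12\log(1-x)$. Up to a multiple of $U(s)$, the term $[\mathsf p(\partial)u](s+\log\rho)$ therefore has norm at most
$$\Big(\|R_{\mathsf p}\|_\infty+\bar\sigma\,\frac{|\mathsf p(0)|}{\widetilde X(0)}\Big)\|w\|.\tag{A.2}$$
When $\mathsf p$ depends on $s$ through $g_2,g_3$, we bound each simple fraction separately, using (3.1).

Consider first $\widehat YD_1$. We have
$$|\rho'|=\frac{bb'x}\rho\le\frac{\varepsilon x}{2\rho_0}\le\frac{\varepsilon x(1+x)}2 .$$
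The integrals of this bound against $dx$ and $\bar\sigma\,dx$ are at most $0.0134$ and $0.0109$.

For $\ell=0$, $D_1=\rho'(1+\lambda)$ and
$$\frac{(1+\lambda)\widehat Y}X=3+\frac{\widehat Y(0)}{2\lambda}-\frac{\widehat Y(-2)}{2(2+\lambda)}.$$
Here $\widehat Y(0)/2\le6.16$ and $|\widehat Y(-2)|\le1.04$. The contribution is at most $0.0134\cdot3.26+0.0109\cdot6.16\le0.111$.

For $\ell=1,2$, put $M=\rho P_\ell(\cos\theta)$, so that $D_1=M'+P_\ell(\cos\theta)\rho'\lambda$. One has $|M'|\le\varepsilon x$ if $\ell=1$. One has $|M'|\le1.53\,\varepsilon z$ if $\ell=2$, because $P_2^2+(\partial_\theta P_2)^2\le\frac73$. The residues of $\widehat Y/X$ are determined by
$$|\widehat Y(-1)|\le3.92,\quad|\widehat Y(-3)|\le1.44\quad(\ell=1),\qquad|\widehat Y(-2)|\le2.04,\quad|\widehat Y(-4)|\le1.64\quad(\ell=2).$$
This leads to the following upper bounds.

| $\ell$ | $\int\sup\lvert M'\rvert\,dx$ | $\int\bar\sigma\sup\lvert M'\rvert\,dx$ | $R_{\widehat Y}$ | $\widehat Y(0)/\widetilde X(0)$ | $R_{\lambda\widehat Y}$ |
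|---|---|---|---|---|---|
| 1 | 0.016 | 0.012 | 2.04 | 5.18 | 5.2 |
| 2 | 0.0327 | 0.021 | 0.31 | 3.12 | 3.72 |

The contributions are at most
$$0.016\cdot2.04+0.012\cdot5.18+0.0134\cdot5.2\le0.165,$$
$$0.0327\cdot0.31+0.021\cdot3.12+0.0134\cdot3.72\le0.126 .$$

For the remaining terms, we use (A.1) coefficient by coefficient, with $\Sigma=\max(1,\ell)+\lambda$. The next table lists the coefficients of the resulting polynomial, and the norms of $R_{\lambda^k}$, for $k=0,1,2,3$.

| $\ell$ | coefficients | $\Vert R_{\lambda^k}\Vert_\infty$ |
|---|---|---|
| 0 | 15.2, 29.2, 17.2, 3.2 | 3/4, 1/2, 1/3, 1 |
| 1 | 17.2, 32.2, 18.2, 3.2 | 4/9, 1/3, 1/4, 1 |
| 2 | 64.8, 73.2, 26.8, 3.2 | 3/32, 1/8, 1/6, 1 |

The integrals of $x/\sqrt{1-x}$ against $dx$ and $\bar\sigma\,dx$ are $\frac43$ and $\frac{16}9$. By (A.2), the contributions are at most $0.062$, $0.047$ and $0.047$. Adding the two parts proves (2). ∎

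### A.2. Freezing the restitution coefficient

**Lemma A.2.** *For $\ell=0,1,2$,*
$$\mathcal G_1Yu(s)=\int_0^\infty\kappa^{b(s)}(\sigma)\,Yu(s-\sigma)\,d\sigma+\hat c(s)U(s)+R_2(s),$$
*where $\hat c$ does not depend on $u$, and $\|R_2\|/\|w\|\le0.036,\ 0.045,\ 0.066$ respectively.*

*Proof.* Take $\sigma=-\log\rho$ as the variable of integration in $\mathcal G_1$. Its kernel is
$$\kappa(s,\sigma)=\frac{2\rho^3}{1-b^2-bb'}\,P_\ell\Big(\frac{b+\rho^2}{(1+b)\rho}\Big)\mathbf 1_{\rho>b(s)},$$
where $b$ and $b'$ are evaluated at $s+\log z$. Since $z^2\ge1-\rho^2$, we have $|\log z|\le L:=-\frac12\log(1-\rho^2)$.

First remove the term $bb'$ from the denominator, and then move the argument of $b$ from $s+\log z$ to $s$. We use (3.1), the bound $|P_\ell'|\le\ell(\ell+1)/2$, and $(1-b)(1+b)^3\ge1$. This gives
$$|\kappa(s,\sigma)-\kappa^{b(s)}(\sigma)|\le0.028\,\rho^3(1+2L)+\varepsilon\,\ell(\ell+1)\,\rho^2(1-\rho^2)L .$$
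The integrals of the right side against $d\sigma$ and $\sigma\,d\sigma$ are at most
$$I_0=0.0213+0.002\,\ell(\ell+1),\qquad I_1=0.00482+0.00072\,\ell(\ell+1).$$
By (3.3), $Yu$ is the sum of $a_0U$ and of an operator of norm at most $a_1$ applied to $w$. For $\ell=0,1,2$,
$$(a_0,a_1)=(3,1),\qquad\big(\tfrac83,\tfrac{10}9\big),\qquad\big(\tfrac{15}8,\tfrac{47}{32}\big).$$
Since $\|U(\cdot-\sigma)-U\|\le\sigma\|w\|$, we obtain $\|R_2\|\le(a_1I_0+a_0I_1)\|w\|$. ∎

## Appendix B: The coefficient of order zero in the lowest modes

**Lemma B.1.** *Let $c=Y(\mathcal G1-1)/\widetilde X(0)$.*

1. *If $\ell=0$, then $-c'(s)/2\le\frac32\sup_{s'\le s}b'(s')$.*
2. *If $\ell=1$, then $c=0$.*
3. *If $\ell=2$, then $c'\ge0$ and $c(\infty)<0$.*

*Proof.* We have $\mathcal G1=\int_0^1\big(\rho P_\ell(\cos\theta)+\beta zP_\ell(z)\big)dx$, with $b=b(s+\log z)$. For $\ell=1$ the integrand equals $1$, which proves (2).

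For $\ell=0,2$, write $\lambda Y=\lambda^4+S_1\lambda^3+S_2\lambda^2+S_3\lambda$. The coefficients are $(6,11,6)$ and $(9,23,15)$ respectively. For any function $M$ of $b$, the chain rule gives
$$\begin{aligned}\partial Y(\partial)M={}&b'(S_3+S_2g_2+S_1g_3+g_4)M_b+b'^2(S_2+3S_1g_2+4g_3+3g_2^2)M_{bb}\\&+b'^3(S_1+6g_2)M_{bbb}+b'^4M_{bbbb}.\end{aligned}\tag{B.1}$$

Put $\varsigma=b+i\tan\alpha$ and $\mathsf m=x(1-x)/\rho^3=z\tan^2\alpha\,|\varsigma|^{-3}$. By (3.2),
$$\partial_b^2\rho=\mathsf m,\qquad\partial_b^2\big(\rho P_2(\cos\theta)\big)=\mathsf m\Big(\frac14-\frac94\cos2\theta\Big).$$
These are combinations of $\varsigma^{-3/2}\bar\varsigma^{-3/2}$, of $\varsigma^{-1/2}\bar\varsigma^{-5/2}$ and of its conjugate. Since $b'\le|\varsigma|/5$, it follows that
$$b'|M_{bbb}|\le\tfrac35C_\ell\,\mathsf m,\qquad b'^2|M_{bbbb}|\le\tfrac{12}{25}C_\ell\,\mathsf m,$$
for $M=\rho P_\ell(\cos\theta)$, with $C_0=1$ and $C_2=\frac52$.

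*Proof of (1).* Take $M=\rho+\beta z$, so that $-z\le M_b\le0$. By (3.1), the first bracket in (B.1) lies in $[0,9]$. The last three terms add up to at least $\mathsf m\,b'^2(6.7+14.4g_2)\ge0$. Since $\widetilde X(0)=2$, we get
$$c'(s)\ge-\frac92\int_0^1z\,b'(s+\log z)\,dx\ge-3\sup_{s'\le s}b'(s').$$

*Proof of (3).* Take $M=\rho P_2(\cos\theta)$ and put $\mathsf q=1-\beta x$. Then
$$M_b=\frac x\rho\Big(3\mathsf q-\frac b2(3\cos^2\theta+1)\Big)\ge\frac x\rho(3\mathsf q-2b)\ge0 .$$
The first bracket in (B.1) is at least $G:=14.5+23g_2>0$. Since $M_{bb}\ge-2\mathsf m$, the last three terms add up to at least $-(62.3+63g_2)\,\mathsf m\,b'^2$.

Now $\mathsf m\le x/\rho$. Also $b'/b\le(3g_2+1)/8$, which is equivalent to $(\mathsf y-3)(\mathsf y-5)\le0$. Hence $(62.3+63g_2)b'\le\frac45Gb$, and
$$\partial Y(\partial)M\ge G\,b'\,x\,\frac{3\mathsf q-2.8b}\rho .$$
The last quotient is nonnegative and quasi-concave in $b$. It is therefore at least the smaller of its values at $b=0$ and $b=\frac12$, which are $3\sqrt{1-x}$ and $(1.6-1.5x)/\rho_0$. The second one is the smaller for $x\le0.99$, and $1/\rho_0\ge1+\frac38x$.

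Moreover $g_2(s+\log z)\ge g_2(s)$ and $b'(s+\log z)\ge z^{1/5}b'(s)$. With $G,b',g_2,g_3$ now evaluated at $s$, we obtain
$$\partial Y\mathcal G_11\ge Gb'\int_0^{0.99}x^{1.1}(1.6-1.5x)\Big(1+\frac38x\Big)dx\ge0.33\,Gb'.$$
By (3.4), $\partial Y\mathcal G_21=-b'(4+6g_2+2g_3)$. Therefore
$$8c'\ge b'\Big(0.33(14.5+23g_2)-4-6g_2-\frac29\Big)\ge0,$$
since $g_2\ge-\frac13$.

Finally, $b\to\frac12$ as $s\to\infty$, so $\mathcal G1(\infty)\le\int_0^1\rho_0\,dx+\frac2{15}=\frac79+\frac2{15}<1$. This gives $c(\infty)<0$. ∎

## References

[1] R. Alonso, V. Bagland, J. A. Cañizo, B. Lods & S. Throm, One-dimensional inelastic Boltzmann equation: stability and uniqueness of self-similar $L^1$-profiles for moderately hard potentials, arXiv:2408.04069.

[2] R. J. Alonso & B. Lods, Uniqueness and regularity of steady states of the Boltzmann equation for viscoelastic hard-spheres driven by a thermal bath, *Commun. Math. Sci.* 11 (2013); arXiv:1112.0096.

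[3] R. J. Alonso & B. Lods, Boltzmann model for viscoelastic particles: asymptotic behavior, pointwise lower bounds and regularity, *Comm. Math. Phys.* 331 (2014).

[4] M. Bisi, J. A. Cañizo & B. Lods, Uniqueness in the weakly inelastic regime of the equilibrium state of the inelastic Boltzmann equation driven by a particle bath, *SIAM J. Math. Anal.* 43 (2011).

[5] M. Bisi, J. A. Carrillo & G. Toscani, Contractive metrics for a Boltzmann equation for granular gases: diffusive equilibria, *J. Stat. Phys.* 118 (2005).

[6] A. V. Bobylev, I. M. Gamba & V. Panferov, Moment inequalities and high-energy tails for Boltzmann equations with inelastic interactions, *J. Stat. Phys.* 116 (2004).

[7] F. Bolley & J. A. Carrillo, Tanaka theorem for inelastic Maxwell models, *Comm. Math. Phys.* 276 (2007).

[8] N. V. Brilliantov & T. Pöschel, *Kinetic Theory of Granular Gases*, Oxford University Press, 2004.

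[9] I. M. Gamba, V. Panferov & C. Villani, On the Boltzmann equation for diffusively excited granular media, *Comm. Math. Phys.* 246 (2004).

[10] I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, *Comm. Math. Phys.* 53 (1977).

[11] S. Mischler & C. Mouhot, Stability, convergence to the steady state and elastic limit for the Boltzmann equation for diffusively excited granular media, *Discrete Contin. Dyn. Syst.* 24 (2009).

[12] S. Mischler & C. Mouhot, Kac's program in kinetic theory, *Invent. Math.* 193 (2013).

[13] G. Szegő, On the relative extrema of Legendre polynomials, *Boll. Un. Mat. Ital.* (3) 5 (1950); see also *Orthogonal Polynomials*, 4th ed., Theorem 7.3.1.

[14] H. Tanaka, Probabilistic treatment of the Boltzmann equation of Maxwellian molecules, *Z. Wahrsch. Verw. Gebiete* 46 (1978).

[15] I. Tristani, Boltzmann equation for granular media with thermal force in a weakly inhomogeneous setting, *J. Funct. Anal.* 270 (2016).
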